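\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem*{thmain}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\uc}{\mathbb S}
\newcommand{\hs}{\widehat{\mathbb S}}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\lam}{\mathcal L}
\newcommand{\Pc}{\mathcal P}
\newcommand{\ol}{\overline}

\begin{document}

\title{Root laminations of marked critical portraits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blokh, Oversteegen and Timorin attach a canonical q-lamination, the root lamination, to every critical portrait of degree $d$. For $d\ge 3$, many q-laminations do not arise in this way. We mark some polygons of a portrait as open and prove that every marked portrait has a greatest compatible q-lamination, given explicitly by itineraries. The minimal marking yields the original root lamination, and every invariant q-lamination of degree $d$ comes from a marked portrait.
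\end{abstract}

\maketitle

\section{Introduction}

Invariant laminations are Thurston's combinatorial models of polynomial Julia sets \cite{thu}. If a polynomial of degree $d$ has a connected and locally connected Julia set, then the landing pattern of its external rays is an equivalence relation on the circle, invariant under the $d$-tupling map $\si_d$. Such relations can be defined axiomatically, and the laminations that depict them are called \emph{q-laminations}. A basic problem is to list them all. The natural labels are \emph{critical portraits}, that is, maximal systems of disjoint inscribed polygons each of which is collapsed by $\si_d$.

Blokh, Oversteegen and Timorin \cite{bot} prove that every critical portrait has a unique \emph{root lamination}, and propose this as a first step towards classifying q-laminations. They build it by a sequence of tunings. In the end each \emph{portal} (a polygon with a periodic vertex) lies in a periodic gap, and each other polygon lies in a finite class. So a root lamination never has a non-periodic critical Fatou gap. For $d\ge3$ this leaves out, among others, all capture laminations.

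We show that one more bit of data per polygon is enough to reach every q-lamination. In a \emph{marked} portrait each polygon is declared \emph{open} or \emph{closed}, subject to three explicit conditions on its orbit. Roughly, a lamination is \emph{compatible} with a marked portrait if it crosses no polygon and keeps the open ones inside Fatou gaps, consistently along orbits. Precise definitions are in Section \ref{s:problem}. We order q-laminations by inclusion of their equivalence relations.

\begin{thmain}
Let $d\ge2$.
\begin{enumerate}
\item Every marked critical portrait has a greatest compatible q-lamination, called its \emph{root lamination}. Two angles are equivalent in it if and only if they are joined by a finite chain of chords of the following two kinds:
\begin{itemize}
\item chords whose endpoints share a one-sided itinerary, excluding irrational endpoints with an eventually periodic itinerary;
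\item iterated pullbacks of sides of closed polygons.
\end{itemize}
\item If only the portals are open, this is the unique root lamination in the sense of \cite{bot}.
\item Every $\si_d$-invariant q-lamination is the root lamination of a marked critical portrait. The portrait can be chosen without periodic vertices.
\end{enumerate}
\end{thmain}

Part (1) follows from Theorems \ref{t:lam}, \ref{t:exist} and \ref{t:greatest}. Part (2) is Theorem \ref{t:bot}, and part (3) is Theorem \ref{t:all}. Theorem \ref{t:char} determines which marked portraits give a prescribed q-lamination. The proofs do not rely on the results of \cite{bot}.

\section{Previous work and notation}

Itineraries with respect to a critical portrait were used by Bielefeld, Fisher and Hubbard \cite{bfh} and by Poirier \cite{poi} to classify postcritically finite polynomials. Poirier's portraits already distinguish Fatou and Julia critical sets, and our open and closed polygons follow that idea. Kiwi \cite{kiw05} obtained a lamination from the one-sided itineraries of any portrait with aperiodic kneading. In degree two, descriptions by itineraries, including the exceptional Siegel case, are developed in Keller's book \cite{kel}.

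There is also work in the opposite direction, from a given dynamical system to a portrait. Zeng \cite{zen} assigns portraits to polynomials with locally connected Julia sets. He shows that rays with equal itineraries land together or land on the boundary of one preimage of a Siegel disk. Theorem \ref{t:unique} contains a combinatorial counterpart of this. In his study of core entropy, Gao \cite{gao} assigns critical markings to an arbitrary q-lamination, and our choice of generic vertices in Section \ref{s:all} resembles his marking of Siegel gaps. The irrational angles used there are classical (see \cite{bs,zak}). To our recollection, choosing critical polygons in periodic gaps so that no new rational leaves appear is also a step in \cite{kiw01}.

The closest result is \cite{bot}, from which we take the notions of a portal and a root lamination. The sequel \cite{bot2} studies limits of cubic laminations. What we add is a single construction that starts from abstract data, allows hyperbolic, Siegel and capture behavior at once, has an extremal characterization, and produces all q-laminations.

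We identify $\uc=\mathbb R/\mathbb Z$ with the unit circle and write $\si=\si_d$. Arcs $(a,b)$ are positively oriented. Two chords \emph{cross} if their endpoints are distinct and alternate. A \emph{lamination} is a closed family of non-crossing chords, called \emph{leaves}, that includes all points of $\uc$. Its \emph{gaps} are the closures of the components of the disk minus the leaves. The \emph{vertices} of a gap $U$ are the points of $U\cap\uc$, its \emph{holes} are the components of $\uc\setminus U$, and its \emph{edges} are the chords subtending the holes. A \emph{Fatou gap} has uncountably many vertices. The map $\si$ acts on chords and gaps through their vertices. A non-degenerate chord is \emph{critical} if its image is a point.

Following \cite{bmov}, a lamination $\lam$ is \emph{invariant} if each leaf maps to a leaf, each leaf is the image of a leaf, and each leaf with non-degenerate image is one of $d$ disjoint leaves with that image. It is \emph{proper} if no critical leaf has a periodic endpoint and no two leaves with a common periodic endpoint have the same image. We write $x\approx_\lam y$ if a finite chain of leaves joins $x$ to $y$.

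An \emph{invariant laminational equivalence} is a closed equivalence relation on $\uc$ whose classes are finite, have disjoint convex hulls, and are mapped onto classes as positively oriented coverings. The edges of these hulls form its \emph{q-lamination}, which we identify with the relation. We say that $\lam$ \emph{generates} $\approx_\lam$.

\section{Problem statement and main results}\label{s:problem}

\begin{dfn}[Critical portraits]
A \emph{critical portrait} $\Pc$ is a family of finite sets $\Theta\subset\uc$, called \emph{polygons}, with disjoint convex hulls, such that $|\Theta|\ge2$, each $\si(\Theta)$ is a point, and $\sum(|\Theta|-1)=d-1$. Points of polygons are called their \emph{vertices}.
\end{dfn}

A portrait made of chords, as in \cite{bot}, gives such a family by taking the vertex sets of its components. The constructions of \cite{bot} depend only on this family.

Replace each $x\in\uc$ by two adjacent points $x^-<x^+$, its \emph{lifts}. The resulting cyclically ordered set $\hs$ is compact and sequentially compact in the order topology. Let $\pi:\hs\to\uc$ be the projection, and put $\si(x^\pm)=\si(x)^\pm$. A \emph{pair} is a two-point subset of $\hs$. Crossing of pairs is defined as for chords. The pair $t(x)=\{x^-,x^+\}$ is a \emph{twin}. A pair $\ga$ bounds two closed arcs, and every twin other than $\ga$ lies in exactly one of them. We say that $\ga$ \emph{separates} two twins if they lie in different arcs.

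The hulls of the polygons cut the disk into $d$ components. The closure of each component meets $\uc$ in finitely many arcs $[a,b]$, and the union of the corresponding arcs $[a^+,b^-]$ is a \emph{region}. The regions $R_1,\dots,R_d$ form a partition of $\hs$ into clopen sets, and pairs in different regions do not cross. Each $\si:R_j\to\hs$ is a homeomorphism preserving cyclic order. Let $\tau_j$ be its inverse. If $(a,b)$ is a component of $\uc\setminus\Theta$, then the pair $\{a^+,b^-\}$ is a \emph{side} of $\Theta$. It lies in one region. We also call the chord $\ol{ab}$ a side.

\begin{dfn}[Fibers]
The \emph{itinerary} of a point of $\hs$ is the sequence of regions visited by its orbit. A \emph{fiber} is the set of points with a given itinerary. A fiber is \emph{Siegel} if its itinerary is eventually periodic and it contains no lift of a rational angle. An \emph{edge} of a fiber $F$ is a pair in $F$ one of whose open arcs misses $F$.
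\end{dfn}

Fibers are closed. Both $\si$ and the maps $\tau_j$ send fibers onto fibers bijectively, preserving cyclic order and the property of being Siegel.

\begin{dfn}[Markings]
A \emph{marking} of $\Pc$ declares each polygon \emph{open} or \emph{closed}, so that:
\begin{enumerate}
\item[(M1)] every portal is open;
\item[(M2)] the forward orbit of an open polygon meets no closed polygon;
\item[(M3)] for each open $\Theta$, either the orbit of $v=\si(\Theta)$ contains the periodic vertex of a portal, or $v$ is irrational and $v^+$ has an eventually periodic itinerary.
\end{enumerate}
Let $\Omega$ be the union of the forward orbits of all vertices of open polygons, including the vertices themselves.
\end{dfn}

Every portrait has a \emph{minimal} marking, in which only the portals are open.

\begin{dfn}[Basic pairs]
A pair is \emph{basic} if it is
\begin{enumerate}
\item[(B1)] an edge of a non-Siegel fiber, or
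\item[(B2)] of the form $\tau_{j_1}\cdots\tau_{j_k}(s)$, where $s$ is a side of a closed polygon; here $k\ge0$ is called the \emph{depth}.
\end{enumerate}
Let $\lam_\Pc$ consist of the projections of basic pairs and the points of $\uc$. Write $\sim_\Pc$ for $\approx_{\lam_\Pc}$.
\end{dfn}

\begin{dfn}[Compatibility]
A proper invariant lamination $\lam$ is \emph{compatible} with a marked portrait $\Pc$ if:
\begin{enumerate}
\item[(C1)] no leaf crosses a side of a polygon;
\item[(C2)] no two vertices of an open polygon are $\approx_\lam$-equivalent;
\item[(C3)] each $u\in\Omega$ is assigned a Fatou gap $G(u)$ with vertex $u$, so that $\si(G(u))=G(\si(u))$ and $G$ is constant on each open polygon.
\end{enumerate}
A q-lamination is compatible with $\Pc$ if it is generated by such an $\lam$. We also consider two \emph{root conditions}:
\begin{enumerate}
\item[(R1)] all vertices of each closed polygon are $\approx_\lam$-equivalent;
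\item[(R2)] if $G(u)=G(u')$, then no basic pair separates $t(u)$ from $t(u')$.
\end{enumerate}
\end{dfn}

Sections \ref{s:exist} and \ref{s:unique} prove the following.

\begin{thm}\label{t:char}
For every marked portrait $\Pc$, the relation $\sim_\Pc$ is an invariant laminational equivalence. For a q-lamination $\sim$, the following are equivalent:
\begin{enumerate}
\item $\sim$ equals $\sim_\Pc$;
\item $\sim$ is the greatest q-lamination compatible with $\Pc$;
\item $\sim$ is generated by a compatible lamination satisfying \textup{(R1)} and \textup{(R2)}.
\end{enumerate}
\end{thm}

\begin{ex}
Let $d=3$ and $\Pc=\{\{0,\frac13\},\{\frac59,\frac89\}\}$. The second polygon maps to $\frac23$ and then to $0$, so it may be marked either way. The points $0^-$ and $(\frac12)^\pm$ have the same itinerary, so $\ol{0\frac12}$ is a leaf in both cases. The portal lies in an invariant gap above this leaf. If the second polygon is closed, we get the root lamination of \cite{bot}. If it is open, it lies in a Fatou gap below $\ol{0\frac12}$ that eventually maps to the invariant gap, and we get a capture lamination.
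\end{ex}

\section{Laminations}

We use four known facts.
\begin{enumerate}
\item[(F1)] The image of a gap $U$ of an invariant lamination is a point, a leaf or a gap. In the last case $\si:\partial U\to\partial\si(U)$, extended affinely over edges, is a positively oriented composition of a monotone map and a covering \cite[Theorem 3.2]{bmov}. The degree of this covering is the \emph{degree} of $U$.
\item[(F2)] Every q-lamination is proper and invariant. If $\lam$ is proper and invariant, then $\approx_\lam$ is an invariant laminational equivalence \cite[Lemmas 3.1, 4.2 and Theorem 4.9]{bmov}.
\item[(F3)] Gaps of invariant laminations with infinitely many vertices are eventually periodic \cite{kiw02}.
\item[(F4)] Define the degree of a class $X$ of a q-lamination as $|X|/|\si(X)|$. The sum of $(\text{degree}-1)$ over all classes and all Fatou gaps equals $d-1$ \cite[Proposition 2.1]{tby}.
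\end{enumerate}
A periodic Fatou gap is \emph{hyperbolic} if its first return map has degree greater than one.

\begin{lem}\label{l:chain}
Let $U$ be a gap of $\lam$, and let $a\ne b$ satisfy $a\approx_\lam b$. Then one of the arcs $(a,b)$, $(b,a)$ contains only finitely many vertices of $U$.
\end{lem}

\begin{proof}
Otherwise, fix a finite chain of leaves from $a$ to $b$, and choose vertices $p\in(a,b)$ and $q\in(b,a)$ of $U$ that are not on the chain. Some leaf of the chain crosses $\ol{pq}\subset U$, which is impossible.
\end{proof}

\begin{lem}\label{l:perfect}
A gap $W$ of a q-lamination that is not the hull of a class has no isolated vertices.
\end{lem}

\begin{proof}
The interior of $W$ misses the hulls of all classes. At an isolated vertex two edges of $W$ would meet. The triangle they span would lie in the hull of one class and would meet the interior of $W$.
\end{proof}

\section{Pullbacks}

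Fix a marked portrait $\Pc$. The \emph{back arc} of a side $s=\{a^+,b^-\}$ is $D(s)=[b^-,a^+]$. It contains the twins of all vertices of the polygon, and it meets the region containing $s$ only in $s$.

\begin{lem}\label{l:regions}
\begin{enumerate}
\item A side of $\Theta$ maps to $t(\si(\Theta))$. Each pair $\tau_j(t(x))$ is a twin or a side.
\item Every twin lies in $R_j$ or in the back arc of a side contained in $R_j$.
\item A chord crossing no side either joins two vertices of one polygon or has a lift contained in a region. If the chord is critical, the first alternative holds.
\end{enumerate}
\end{lem}

\begin{proof}
The pairs of consecutive points of $R_j$ are its twins and its sides, and the complement of $R_j$ consists of the interiors of the back arcs. This gives (1) and (2). A chord crossing no side lies in the hull of a polygon or in the closure of a complementary component. In the second case it has a lift in a region. If it is critical, this lift maps to a twin, and so it is a side.
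\end{proof}

\begin{lem}\label{l:nocross}
Pairs lying in different fibers do not cross. A basic pair crosses neither a basic pair nor a pair contained in a fiber.
\end{lem}

\begin{proof}
Suppose that two such pairs cross. Each lies in a region, so they lie in the same region, and their images cross too. A side crosses no pair contained in a region. Hence neither pair ever becomes a side, and the argument can be repeated forever. So both pairs lie in one fiber and neither is of type (B2). But an edge of a fiber crosses no pair in that fiber.
\end{proof}

\begin{lem}\label{l:basic}
Let $\ga$ be a basic pair.
\begin{enumerate}
\item Each $\tau_j(\ga)$ is basic. The pair $\si(\ga)$ is basic unless $\ga$ is a side of a closed polygon.
\item The pair $\ga$ is neither a twin $t(u)$ with $u\in\Omega$ nor a side of an open polygon.
\item The pair $\ga$ does not separate the twins of two vertices of an open polygon.
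\item Let $u\in\Omega$ be irrational, and let $F$ be the fiber of $u^+$. Then $F$ is Siegel, $u^+\notin\ga$, and $F$ lies in the closed arc of $\ga$ that contains $t(u)$.
\end{enumerate}
\end{lem}

\begin{proof}
Claim (1) follows from the definition. In (4), $F$ is Siegel by (M3) and Lemma \ref{l:periodic}. Thus $u^+$ belongs to no pair of type (B1), and by (M2) it belongs to no pair of type (B2). Lemma \ref{l:nocross} gives the rest of (4).

By (4), $\ga\ne t(u)$ for irrational $u\in\Omega$. If $u\in\Omega$ is rational, its orbit meets a portal, so $u^-$ and $u^+$ have different itineraries. Also, no twin is of type (B2), since twins map to twins. So $\ga\ne t(u)$ in this case as well. A side of an open polygon maps to such a twin, so it is not basic by (1). This proves (2).

Finally, $\ga$ lies in a region, hence in an arc $[a^+,b^-]$ between consecutive vertices of the given polygon. One closed arc of $\ga$ then contains $[b^-,a^+]$, which proves (3).
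\end{proof}

\section{Root laminations exist}\label{s:exist}

The next proof uses the description of eventually periodic fibers given in the Appendix.

\begin{thm}\label{t:lam}
The family $\lam_\Pc$ is a proper invariant lamination, and all non-Siegel fibers are finite.
\end{thm}

\begin{proof}
By Lemma \ref{l:nocross}, the chords of $\lam_\Pc$ do not cross.

\emph{Closedness.} Let $\ga_n$ be distinct basic pairs whose projections converge to a non-degenerate chord. We may assume that $\ga_n\to\ga$ in $\hs$. There are finitely many pairs of type (B2) of each depth. So, for each $k$, the two points of $\ga_n$ have the same first $k$ symbols once $n$ is large. Regions are clopen, hence $\ga$ lies in a fiber $F$. Crossing is an open condition, so by Lemma \ref{l:nocross} the pair $\ga$ crosses no pair in $F$. Thus it is an edge of $F$. It remains to show that $F$ is not Siegel.

Suppose it is. By Lemma \ref{l:periodic}, $\si^k(\ga)=t(x)$ for some $k$ and $x$, and this twin lies in the uncountable fiber $\si^k(F)$. For large $n$ the pair $\si^k(\ga_n)$ is basic and differs from $t(x)$, and its two points tend to $x^-$ and $x^+$. Its short open arc contains $x^-$ or $x^+$, while its long open arc contains other points of $\si^k(F)$. This contradicts Lemma \ref{l:nocross}.

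\emph{Invariance.} By Lemmas \ref{l:regions}(1) and \ref{l:basic}(1), leaves map to leaves and have preimage leaves. Let $\ga$ be basic and let $\si(\ga)$ not be a twin. The $d$ basic pairs $\tau_j(\si(\ga))$ include $\ga$ and lie in different regions. For each point $y$ of $\hs$, the points $\tau_j(y)$ are distinct and have the same sign, so their projections are distinct. Hence these pairs project to $d$ disjoint leaves.

\emph{Properness.} By (M1), a basic pair containing a periodic point is of type (B1). By Lemma \ref{l:periodic}, both of its points are periodic. Since $\si$ is injective on periodic points, $\lam_\Pc$ is proper.

\emph{Finiteness.} Suppose that a non-Siegel fiber $F$ is infinite. The hull of $\pi(F)$ is bounded by leaves, and by Lemma \ref{l:nocross} it is a gap. By (F3), $\pi(\si^k(F))=\pi(\si^l(F))$ for some $k<l$. Distinct fibers with the same infinite projection would contain crossing pairs, so $\si^k(F)=\si^l(F)$. Now Lemma \ref{l:periodic} shows that $F$ is finite, a contradiction.
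\end{proof}

By (F2), $\sim_\Pc$ is an invariant laminational equivalence. Any two points of a non-Siegel fiber are joined by a finite chain of edges, so $\sim_\Pc$ is the relation described in the Main Theorem.

\begin{thm}\label{t:exist}
The lamination $\lam_\Pc$ is compatible with $\Pc$ and satisfies \textup{(R1)} and \textup{(R2)}.
\end{thm}

\begin{proof}
Basic pairs lie in regions, which gives (C1). Condition (R1) is clear.

For $u\in\Omega$ and a basic pair $\ga$, let $B_\ga(u)$ be the closed arc of $\ga$ containing $t(u)$. It is well defined by Lemma \ref{l:basic}(2). Put $K(u)=\bigcap_\ga B_\ga(u)$. By Lemma \ref{l:basic}(3), $K$ is constant on each open polygon. We claim that
\begin{equation}\label{e:K}
\tau_j\bigl(K(\si(u))\bigr)\subset K(u)\quad\text{whenever }R_j\text{ meets }t(u).
\end{equation}

Fix a basic pair $\ga$. If $\ga$ lies in another region, then $R_j$ lies in one open arc of $\ga$, and so $R_j\subset B_\ga(u)$. Now let $\ga\subset R_j$. By (M2), the pair $e=\tau_j(t(\si(u)))$ is either $t(u)$ or a side of an open polygon with vertex $u$. Thus $e\ne\ga$. Moreover $e\subset B_\ga(u)$, because in the second case $D(e)$ contains both $e$ and $t(u)$. It follows that $\si(B_\ga(u)\cap R_j)$ is the closed arc of $\si(\ga)$ containing $t(\si(u))$. If $\si(\ga)$ is basic, this arc contains $K(\si(u))$. Otherwise $\si(\ga)$ is a twin different from $t(\si(u))$, and the arc is all of $\hs$. This proves \eqref{e:K}.

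Next, every $K(u)$ is uncountable. For irrational $u$ this follows from Lemmas \ref{l:basic}(4) and \ref{l:periodic}. Let $a$ be an $n$-periodic vertex of a portal, and let $w^\pm$ be the first $n$ symbols of the itineraries of $a^\pm$. These two words differ. By \eqref{e:K}, both corresponding compositions of the maps $\tau_j$ send $K(a)$ into itself. By compactness, every infinite concatenation of $w^-$ and $w^+$ is the itinerary of a point of $K(a)$. So $K(a)$ is uncountable. Every rational $u\in\Omega$ eventually maps to such an $a$, and \eqref{e:K} applies again.

No leaf crosses a chord with endpoints in $\pi(K(u))$. Hence this set lies in a unique gap $G(u)$, which is a Fatou gap with vertex $u$. By \eqref{e:K}, the gap $\si(G(u))$ contains $\pi(K(\si(u)))$, so it equals $G(\si(u))$. This proves (C3).

Let $a\ne b$ be vertices of an open polygon. The region containing $a^+$ projects into $[a,b]$, and the region containing $b^+$ projects into $[b,a]$. By \eqref{e:K}, the gap $G(a)=G(b)$ has uncountably many vertices in each of these arcs. Lemma \ref{l:chain} gives (C2).

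Finally, suppose that a basic pair $\ga$ separates $t(u)$ from $t(u')$. Then the uncountable sets $K(u)$ and $K(u')$ lie in different closed arcs of $\ga$. So $\pi(\ga)$ is a non-degenerate leaf with $G(u)$ and $G(u')$ on opposite sides. This proves (R2).
\end{proof}

\section{Root laminations are unique}\label{s:unique}

Let $\lam$ be a lamination compatible with $\Pc$, and write $\approx$ for $\approx_\lam$. By (C1), (C2) and Lemma \ref{l:regions}(3),
\begin{equation}\label{e:crit}
\text{every critical leaf of $\lam$ joins two vertices of a closed polygon.}
\end{equation}
In particular, by (M2), no critical leaf has an endpoint in $\Omega$.

\subsection{The upper bound}

\begin{thm}\label{t:greatest}
The relation $\approx$ is contained in $\sim_\Pc$.
\end{thm}

\begin{proof}
Let $\simeq$ be the equivalence relation on $\hs$ generated by the basic pairs and the twins $t(x)$ with $x\notin\Omega$. For $x\notin\Omega$, the pair $\tau_j(t(x))$ is another such twin or a side of a closed polygon. Hence each $\tau_j$ preserves $\simeq$.

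Let $\ell=\ol{xy}$ be a non-degenerate leaf of $\lam$. We choose lifts $\hat x,\hat y$ of its endpoints as follows. If $x\in\Omega$, exactly one of the arcs $(x,y)$, $(y,x)$ contains no vertex of $G(x)$. Put $\hat x=x^+$ in the first case and $\hat x=x^-$ in the second. If $x\notin\Omega$, take either lift. Do the same for $y$. Call $\ell$ \emph{good} if $\hat x\simeq\hat y$. The free choices do not affect this property. It suffices to show that all leaves are good. By \eqref{e:crit}, critical leaves are good.

Suppose that $\ell$ is not critical. By Lemma \ref{l:regions}(3) it has a lift in a region $R_j$, and $j$ is unique. We claim:

\smallskip
$(*)$ \emph{If $x\in\Omega$, then $\hat x\in R_j$, and $\si(\hat x)$ is the lift of $\si(x)$ chosen for the leaf $\si(\ell)$.}
\smallskip

By symmetry assume that $\hat x=x^+$. Then $G(x)$ has a hole $(x,x')$ with $y\in(x,x']$. If $x$ is a vertex of a polygon, this polygon is open and lies in $G(x)$, so it has no vertex in $(x,x')$. Whether or not this happens, (C1) implies that $y$ and $x'$ have lifts in the region containing $x^+$. So this region is $R_j$. The edge $\ol{xx'}$ is not critical, by \eqref{e:crit}. By (F1), $(\si(x),\si(x'))$ is a hole of $G(\si(x))$. Since $\si$ preserves cyclic order on $R_j$, we have $\si(y)\in(\si(x),\si(x')]$. This proves $(*)$.

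It follows that if $\si(\ell)$ is good, then so is $\ell$. Indeed, apply $\tau_j$ to the chosen lifts of the endpoints of $\si(\ell)$. If $x\in\Omega$, we recover $\hat x$ by $(*)$. If $x\notin\Omega$, we get a point of $\tau_j(t(\si(x)))$. This pair is $t(x)$ or a side of a closed polygon with vertex $x$, so the point is $\simeq$-equivalent to $\hat x$. The same holds for $y$.

We may therefore assume that no image of $\ell$ is critical, and we may replace $\ell$ by any of its images. Vertices of closed polygons are not periodic. So we may assume that the orbit of each endpoint of $\ell$ either lies in $\Omega$ or avoids $\Omega$ and all polygons. By $(*)$, the points $\hat x$ and $\hat y$ then have the same itinerary. The images of $\ell$ neither collapse nor cross each other, so by Lemma \ref{l:periodic} their fiber is not Siegel. It is therefore finite, and $\hat x\simeq\hat y$.
\end{proof}

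\subsection{The lower bound}

\begin{thm}\label{t:unique}
If $\lam$ satisfies \textup{(R1)} and \textup{(R2)}, then $\approx$ equals $\sim_\Pc$.
\end{thm}

\begin{proof}
Let $U$ be a Fatou gap of $\lam$. Call a vertex $u$ of $U$ \emph{generic} if its forward orbit avoids all polygons and each one-sided neighborhood of $u$ contains uncountably many vertices of $U$. All but countably many vertices are generic.

A \emph{generic mark} of $U$ is the twin of a generic vertex. A \emph{special mark} of $U$ is a twin $t(u)$ with $u\in\Omega$ and $G(u)=U$. Marks of either kind map to marks of $\si(U)$ of the same kind. A pair \emph{splits} $U$ if it is not a twin and each of its closed arcs contains a mark of $U$. If such an arc contains one generic mark, it contains uncountably many.

\smallskip
\emph{Step 1. If a side $s=\{a^+,b^-\}$ of a polygon $\Theta$ splits $U$, then $\Theta$ is open and $G(a)=U$.}

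Suppose not. Then no mark of $U$ lies over a vertex of $\Theta$. So there are marks over points $u\in(a,b)$ and $u'\in(b,a)$. The chord $\ol{ab}$ crosses $\ol{uu'}\subset U$. If $\Theta$ is open, this is impossible, because $\ol{ab}$ lies in the gap $G(a)\ne U$.

Let $\Theta$ be closed. By (C1), $\ol{ab}$ crosses no edge of $U$, so $a$ and $b$ are vertices of $U$. By (R1) and Lemma \ref{l:chain}, one of the two paths in $\partial U$ between $a$ and $b$ consists of finitely many edges. Its image is a loop in $\partial\si(U)$. By (F1), this loop is constant or covers $\partial\si(U)$. The latter is impossible since $\si(U)$ is a Fatou gap. So all edges of the path are critical, and by \eqref{e:crit} all its vertices belong to $\Theta$. One of them is $u$ or $u'$, a contradiction.

\smallskip
\emph{Step 2. If $\approx$ differs from $\sim_\Pc$, then some basic pair splits a Fatou gap of $\lam$.}

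By Theorem \ref{t:greatest}, some basic pair $\ga$ projects to a chord $\ol{xy}$ with $x\not\approx y$. Every $\approx$-class whose hull meets $\ol{xy}$ is contained in the $\sim_\Pc$-class of $x$. So there are finitely many such classes, and there are at least two. Their disjoint compact hulls cannot cover $\ol{xy}$. Hence $\ol{xy}$ meets the interior of a gap $W$ of the q-lamination $\approx$ that is not the hull of a class. By Lemma \ref{l:perfect}, $W$ has uncountably many vertices on each side of $\ol{xy}$. Leaves of $\lam$ lie in hulls of classes, so $W$ lies in a gap of $\lam$. The pair $\ga$ splits that gap.

\smallskip
\emph{Step 3. Splitting persists under iteration.}

Let a basic pair $\ga\subset R_j$ split $U$. By Step 1 and Lemma \ref{l:basic}(2), $\ga$ is not a side. So $\si(\ga)$ is basic and is not a twin. By (R2), we can name the closed arcs of $\ga$ as $A$ and $B$ so that all special marks of $U$ lie in $B$. The closed arcs of $\si(\ga)$ are $A'=\si(A\cap R_j)$ and $B'=\si(B\cap R_j)$.

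Every mark of $U$ in $A$ lies in $R_j$. Otherwise, by Lemma \ref{l:regions}(2), it lies in $D(s)$ for a side $s\subset R_j$. Then $D(s)\subset A$, and $B$ lies in the other closed arc of $s$. So $s$ splits $U$. By Step 1, $D(s)$ contains a special mark of $U$, contrary to the choice of $A$. Thus the marks of $U$ in $A$ map into $A'$.

Now take a mark of $U$ in $B$, choosing a special one if there is any. If it lies in $R_j$, its image is a mark of $\si(U)$ of the same kind in $B'$. Otherwise it lies in some $D(s)\subset B$ with $s\subset R_j$. Then $s$ splits $U$, and by Step 1 the twin $\si(s)\subset B'$ is a special mark of $\si(U)$.

Hence $\si(\ga)$ splits $\si(U)$. Moreover, if $U$ has a special mark, then by (R2) all special marks of $\si(U)$ lie in $B'$.

\smallskip
\emph{Step 4. Conclusion.}

Suppose that a basic pair $\ga$ splits $U$. By Step 3, no image of $\ga$ is a side, so $\ga$ lies in a non-Siegel fiber $F$. Passing to an image, assume that either $U$ has a special mark or no image of $U$ has one. Then Step 3 can be repeated indefinitely with $A',B'$ in the roles of $A,B$. So all generic marks of $U$ in $A$ have the same itinerary as $\ga$. There are uncountably many of them, whereas $F$ is finite. In view of Step 2, this contradiction proves the theorem.
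\end{proof}

Theorems \ref{t:lam}, \ref{t:exist}, \ref{t:greatest} and \ref{t:unique} together give Theorem \ref{t:char}.

\subsection{The minimal marking}

Give $\Pc$ the minimal marking. A root lamination in the sense of \cite[Definition 11.1]{bot} is generated by a proper invariant lamination that satisfies (C1), (C2), (R1) and the following condition.
\begin{enumerate}
\item[(H)] For each periodic orbit $a_0,\dots,a_{n-1}$ that meets a portal, there is a cycle of hyperbolic gaps $U_0,\dots,U_{n-1}$ of exact period $n$ with $a_i\in U_i$. The portal through $a_i$, if there is one, lies in $U_i$. No other polygon meets the interiors of these gaps.
\end{enumerate}
We have spelled out two conventions used in \cite{bot}: leaves do not cross the polygons, and the portal through $a_i$ lies in the gap with the same index. The second is needed for uniqueness (see Example \ref{e:phase}).

\begin{thm}\label{t:bot}
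For the minimal marking, $\sim_\Pc$ is the unique root lamination of $\Pc$ in the sense of \cite{bot}.
\end{thm}

\begin{proof}
\emph{Uniqueness.} Let $\lam$ satisfy (C1), (C2), (R1) and (H). Put $G(u)=U_i$ if $u=a_i$ or $u$ is a vertex of the portal through $a_i$. This gives (C3). By (C2), a portal meets the interior of its gap, so different orbits have different cycles. Hence $G(u)=G(u')$ only if $u=u'$ or both points belong to one portal. Condition (R2) follows from Lemma \ref{l:basic}(3), and Theorem \ref{t:unique} applies.

\emph{Existence.} We check (H) for $\lam_\Pc$. Let $a\ne a'$ be periodic points of $\Omega$. We show that a basic pair separates $t(a)$ from $t(a')$.

Consider the complementary clopen arcs $A=[a^+,a'^-]$ and $B=[a'^+,a^-]$. Suppose that no fiber meets both. By compactness, there is a $k$ such that $A$ is a union of sets $\tau_{j_1}\cdots\tau_{j_k}(\hs)$. Each of these has total length $d^{-k}$, so $\si^k(a)=\si^k(a')$. This is impossible for distinct periodic points.

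Hence a fiber $F$ meets both arcs. The last point of $F$ in $A$ and the first point of $F$ in $B$ form an edge $\ga$ of $F$. It is not a twin, since neither $t(a)$ nor $t(a')$ lies in a fiber, and it separates $t(a)$ from $t(a')$. If $F$ is not Siegel, then $\ga$ is basic. If $F$ is Siegel, then $\ga$ eventually maps to a twin by Lemma \ref{l:periodic}. Its last image that is not a twin is a side with irrational vertices. This side does not belong to a portal, so $\ga$ is of type (B2).

By (R2), $G(a)\ne G(a')$. Thus the gaps $U_i=G(a_i)$ form a cycle of exact period $n$, and different orbits give different cycles. Each portal lies in its own gap. Closed polygons are bounded by leaves, so they do not meet the interiors of Fatou gaps. Finally, let $a$ be the periodic vertex of a portal. By \eqref{e:K}, the return map sends two disjoint subsets of $K(a)$ onto the uncountable set $K(a)$. So its degree is at least two.
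\end{proof}

\section{Every q-lamination is a root lamination}\label{s:all}

Portals do not always suffice to label hyperbolic gaps, because every available portal may be forced to share a vertex with a closed polygon. We use irrational open polygons instead. They can be chosen in uncountably many ways, so all such coincidences can be avoided.

\begin{thm}\label{t:all}
Every invariant laminational equivalence $\sim$ equals $\sim_\Pc$ for a marked portrait $\Pc$ without periodic vertices.
\end{thm}

\begin{proof}
Let $\lam$ be the q-lamination of $\sim$.

\emph{Closed polygons.} For each class $X$ of degree greater than one, choose $v\in\si(X)$ and declare $X\cap\si^{-1}(v)$ a closed polygon. The class of a periodic point is periodic and has degree one. So these polygons have no periodic vertices.

Let $Z$ be the union of the grand orbits of all rational angles, all vertices of closed polygons, and all endpoints of edges of Fatou gaps. This set is countable. A vertex of a Fatou gap that is not in $Z$ is a two-sided limit of vertices of that gap. Hence it belongs to no other gap and to no non-degenerate leaf.

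\emph{Open polygons.} Let $\mathcal U$ consist of the Fatou gaps of degree greater than one and all their images. It is finite by (F3) and (F4). For each cycle $U_0,\dots,U_{n-1}$ in $\mathcal U$, with return degree $m$, we choose a vertex $z\notin Z$ of $U_0$.

If $m=1$, the choice is arbitrary. If $m>1$, let $\psi:\partial U_0\to\uc$ be the standard monotone semiconjugacy of $\si^n$ to $\si_m$. It is constant on edges, because edges map to edges or points. By Lemma \ref{l:sturm}, uncountably many $\theta$ satisfy
\[
\si_m^k(\theta)\in\left(\theta,\theta+\tfrac1m\right)\quad\text{for all }k\ge1 .
\]
Choose one for which $\psi^{-1}(\theta)$ is a single point $z$ and $z\notin Z$.

Put $z(U_i)=\si^i(z)$ for $0\le i<n$. Working backwards, choose a vertex $z(W)$ of each non-periodic $W\in\mathcal U$ so that $\si(z(W))=z(\si(W))$. For each $W\in\mathcal U$ of degree $k>1$, declare
\[
\Theta_W=\{x\in W\cap\uc:\ \si(x)=\si(z(W))\}
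\]
an open polygon. It avoids $Z$, so it has exactly $k$ vertices by (F1), and its hull lies in the interior of $W$ except for these vertices.

The hulls of all chosen polygons are disjoint. By (F4) they form a critical portrait $\Pc$. No vertex is periodic, so (M1) holds. Condition (M2) holds because $\Omega\cap Z=\varnothing$. Note that the only polygon that can meet the interior of a Fatou gap $W$ is $\Theta_W$.

\emph{For each cycle, the itinerary of $z^+$ has period dividing $n$.} If $m=1$, the interior of each $U_i$ meets no polygon. So the vertices of $U_i$ outside $Z$ lift to a single region, and the claim follows.

Let $m>1$, and put $J=\psi^{-1}((\theta,\theta+\frac1m))$. This open arc of $\partial U_0$ starts at $z$ and contains $\si^{kn}(z)$ for all $k\ge1$. The map $\si_m$ is injective on $[\theta,\theta+\frac1m)$, so $\si^n(z)\notin\si^n(J)$. Fix $0\le i<n$. If $\Theta_{U_i}$ is defined, then $\si^{n-i}$ maps it to $\si^n(z)$. Hence the connected set $\si^i(J)\subset\partial U_i$ misses $\Theta_{U_i}$. It follows that all vertices in $\si^i(J)$ outside $Z$ lift to a single region $R$. These vertices include $\si^{kn+i}(z)$ for $k\ge1$, and they accumulate at $\si^i(z)$ from the positive side. Thus $\si^{kn+i}(z^+)\in R$ for all $k\ge0$, as claimed.

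Since $z$ is irrational, the fiber $F$ of $z^+$ is Siegel, and $\si^n(F)=F$. Every open polygon eventually maps into the orbit of one of the points $z$. This proves (M3).

\emph{Compatibility and the root conditions.} For $u\in\Omega$, let $G(u)$ be the only gap with vertex $u$. Conditions (C1)--(C3) and (R1) hold by construction. It remains to check (R2).

Suppose that $G(u)=W$ is not periodic. Then $u=z(W)$, or $u$ and $z(W)$ both belong to $\Theta_W$. By Lemma \ref{l:basic}(3), no basic pair separates $t(u)$ from $t(z(W))$.

Suppose that $G(u)=U_i$. Then either $u$ and $z(U_i)$ both belong to $\Theta_{U_i}$, or $u=\si^{kn+i}(z)$ for some $k\ge0$. In the second case $u^+$ and $z(U_i)^+$ lie in the same Siegel fiber $\si^i(F)$. By Lemma \ref{l:basic}(3) and (4), no basic pair separates $t(u)$ from $t(z(U_i))$.

So (R2) holds, and Theorem \ref{t:unique} shows that $\sim$ equals $\sim_\Pc$.
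\end{proof}

\section{Concluding remarks}

The Main Theorem parametrizes all q-laminations of degree $d$, and Theorem \ref{t:char} describes the redundancy of this parametrization.

\begin{cor}
Two marked portraits have the same root lamination if and only if the root lamination of each is compatible with the other portrait. A critical portrait has at most $2^{d-1}$ markings, and they give distinct root laminations. Opening more polygons makes the root lamination smaller.
\end{cor}

\begin{proof}
The first claim follows from Theorem \ref{t:char}(2). There are at most $d-1$ polygons. By (C2) and (R1), the closed ones are exactly those contained in a class. Opening a polygon only removes basic pairs.
\end{proof}

The next corollary locates the root laminations of \cite{bot} among all q-laminations.

\begin{cor}
The maximal q-laminations are exactly the root laminations of minimally marked portraits without periodic vertices. Every q-lamination is generated by what remains of one such $\lam_\Pc$ after erasing the sides of some of its polygons and their iterated pullbacks.
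\end{cor}

\begin{proof}
Suppose that all polygons of $\Pc$ are closed and that a q-lamination contains $\sim_\Pc$. Each polygon lies in one of its classes, so it is compatible with $\Pc$. By Theorem \ref{t:greatest} it equals $\sim_\Pc$. Conversely, represent any q-lamination as in Theorem \ref{t:all} and close all polygons. This adds exactly the sides of the open polygons and their pullbacks, which are not basic by Lemma \ref{l:basic}.
\end{proof}

\begin{ex}\label{e:phase}
Uniqueness fails if one asks only that each portal lie in a gap of the right period and degree. Let $d=3$, and consider the minimally marked portraits
\[
\Pc=\{\{\tfrac18,\tfrac{19}{24}\},\{\tfrac38,\tfrac{17}{24}\}\},\qquad
\Pc'=\{\{\tfrac34,\tfrac1{12}\},\{\tfrac38,\tfrac{17}{24}\}\}.
\]
Comparing the itineraries of the multiples of $\frac18$ shows that $\{\frac18\}$ is a class of $\sim_\Pc$, whereas $\{\frac18,\frac14,\frac38,\frac34\}$ is a class of $\sim_{\Pc'}$. In both laminations each portal of $\Pc$ lies in a gap of period two and degree two. In $\lam_{\Pc'}$, however, these two gaps belong to different cycles, so (H) fails for $\Pc$.
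\end{ex}

Our results are combinatorial. We do not put a topology on the set of q-laminations, and we do not address the problem, posed in \cite{bot2}, of building a model space from critical portraits.

\appendix
\section{Monotone circle maps of degree one}

We use the standard theory of continuous monotone circle maps $h$ of degree one \cite[Chapter 1]{zak}. The rotation number $\rho$ depends continuously on $h$. If $\rho$ is rational, all periodic points have the same period and every orbit converges to a periodic orbit. If $\rho$ is irrational, there is a continuous monotone map $\phi$ of degree one with $\phi\circ h=\phi+\rho$.

\begin{lem}\label{l:periodic}
Let $F$ be a fiber with an eventually periodic itinerary.
\begin{enumerate}
\item If $F$ is not Siegel, it is finite and projects to rational angles. If one of its points is periodic, then all are.
\item If $F$ is Siegel, it is uncountable. Every pair in $F$ either eventually maps to a twin or has two images whose projections cross. Every edge of $F$ eventually maps to a twin.
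\end{enumerate}
\end{lem}

\begin{proof}
Since $\si$ maps fibers bijectively and preserves their cyclic order, we may assume that the itinerary is periodic, with repeating block $j_1\dots j_n$. The set $C=\tau_{j_1}\cdots\tau_{j_n}(\hs)$ is a finite union of arcs, and $\si^n$ maps it bijectively onto $\hs$ preserving cyclic order. So $\si^n|_{\pi(C)}$ extends to a continuous monotone map $h$ of degree one that is constant on the complementary arcs. The set $\pi(F)$ is closed and $h$-invariant, and $h=\si^n$ on it.

Suppose that the rotation number $\rho$ of $h$ is rational. The $\si^n$-orbit of each point of $\pi(F)$ converges to a periodic orbit of $\si^n$. Such orbits are repelling, so the point is eventually periodic. As $\si^n$ is injective on $F$, all points of $F$ are periodic. Their periods are bounded, so $F$ is finite. This is case (1).

Suppose that $\rho$ is irrational. Then $\pi(F)$ contains no rational angles, so $F$ is Siegel. Also $\phi(\pi(F))=\uc$, so $F$ is uncountable. Let a pair in $F$ project to the points $x$ and $y$.

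If $\phi(x)\ne\phi(y)$, these two points alternate with their translates by a suitable multiple of $\rho$. So $\ol{xy}$ crosses one of its images.

If $\phi(x)=\phi(y)$, then $h^k(x)$ and $h^k(y)$ lie in the arc $\phi^{-1}(\phi(x)+k\rho)$. These arcs are disjoint, so their lengths tend to zero. Since $\si^n$ is expanding, $\si^{nk}(x)=\si^{nk}(y)$ for some $k$, and the pair maps to a twin.

For an edge of $F$ we must have $\phi(x)=\phi(y)$, because $\phi(\pi(F))=\uc$.
\end{proof}

\begin{lem}\label{l:sturm}
For each $m\ge2$ there are uncountably many $\theta\in\uc$ such that $\si_m^k(\theta)\in(\theta,\theta+\frac1m)$ for all $k\ge1$.
\end{lem}

\begin{proof}
For real $\theta$, define a lift $h_\theta$ by $h_\theta(x)=mx$ on $[\theta,\theta+\frac1m]$, by $h_\theta(x)=m\theta+1$ on $[\theta+\frac1m,\theta+1]$, and by $h_\theta(x+1)=h_\theta(x)+1$. Its rotation number is continuous in $\theta$, equals $0$ at $\theta=0$, and equals $m-1$ at $\theta=1$. So it is irrational for uncountably many $\theta\in(0,1)$.

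For such $\theta$ the circle map has no periodic points. If the orbit of $\theta$ returned to the closed arc on which the map is constant, then the image of $\theta$ would be periodic. Hence, from the first step on, the orbit stays in $(\theta,\theta+\frac1m)$, where the map agrees with $\si_m$.
\end{proof}

\end{document}
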